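\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title[The metric Zariski conjecture in dimension 5]{On the metric Zariski multiplicity conjecture in dimension 5}
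\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampaio recently proved the metric Zariski multiplicity conjecture in $\C^4$, leaving $\C^5$ as the first open case. We prove the conjecture for every irreducible hypersurface germ in $\C^5$ whose Milnor fibre has nonzero Euler characteristic. No condition is placed on the tangent cone, and the germ need not be normal. For arbitrary hypersurface germs in $\C^5$, we prove that an ambient bi-Lipschitz homeomorphism changes the multiplicity by at most a factor of two. Both results come from one estimate: if $f$ and $g$ are reduced and a bi-Lipschitz homeomorphism $\varphi$ of $(\C^5,0)$ takes $V(f)$ onto $V(g)$, then $|g(\varphi(x))|$ is comparable to $\|x\|^{m(g)-m(f)}|f(x)|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon(\C^n,0)\to(\C,0)$ be a reduced holomorphic germ. We write $V(f)$ for its zero set, $F_f$ for its Milnor fibre at the origin, and $in(f)$ for the nonzero homogeneous part of lowest degree in its Taylor series. The degree $m(f)$ of $in(f)$ is the \textbf{multiplicity} of $V(f)$, and $V(in(f))$ is the \textbf{tangent cone}.

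Zariski asked in 1971 whether $m(f)$ is determined by the embedded topological type of $V(f)$ \cite{Z}. Counterexamples with isolated singularities have now been announced by OpenAI \cite{O1,O2}. This gives added interest to the following version of the problem.

\begin{conjecture}[Metric Zariski multiplicity conjecture]\label{conj}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs. If some bi-Lipschitz homeomorphism $\varphi\colon(\C^n,0)\to(\C^n,0)$ takes $V(f)$ onto $V(g)$, then $m(f)=m(g)$.
\end{conjecture}

We call such a map $\varphi$ an \textbf{ambient equivalence} from $f$ to $g$. Fernandes and Sampaio proved the conjecture for $n=3$ \cite{FS}, and Fernandes, Jelonek and Sampaio proved it for multiplicity two \cite{FJS}. Sampaio \cite{S26} proved it when all irreducible components of the tangent cone have singular loci of dimension at most two, which covers $n\le4$. The analogous statement for analytic sets of arbitrary codimension is false \cite{BFSV}.

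The proofs in \cite{FS,S26} pass to the tangent cone. An irreducible component $V(P)$ of the cone is easy to treat if $\chi(F_P)\ne0$. When $\chi(F_P)=0$, the argument of \cite{S26} needs the degrees of the singular strata of $V(P)$. These are not known to be invariant once the strata have dimension three, as happens in $\C^5$. Our first result replaces the hypothesis on the tangent cone by one on the germ itself.

\begin{customthm}{\ref{thm:main}}
Let $\varphi$ be an ambient equivalence from $f$ to $g$ in $\C^5$. If every irreducible factor $f_i$ of $f$ satisfies $\chi(F_{f_i})\ne0$, then $m(f)=m(g)$.
\end{customthm}

The hypothesis holds whenever the singularities \emph{away from the origin} are mild compared with the multiplicity, however degenerate the tangent cone may be. Section \ref{sec:ex} makes this precise and gives non-normal examples to which the results above do not apply. With no hypothesis on the singularities we obtain a bound.

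\begin{customthm}{\ref{thm:two}}
Let $\varphi$ be an ambient equivalence from $f$ to $g$ in $\C^5$. Then $\frac12 m(f)\le m(g)\le 2m(f)$. Moreover, $m(f)=m(g)$ if every irreducible component $M\subset\PP^4$ of the projectivized tangent cone of $f$ satisfies $\lct(\PP^4,M)\ge 6/\deg M$.
\end{customthm}

Here $\lct$ is the log canonical threshold. Both theorems depend on the fact that $\varphi$, which is only assumed to match the zero sets, also controls the size of the equations.

\begin{customthm}{\ref{thm:compare}}
Let $\varphi$ be an ambient equivalence from $f$ to $g$ in $\C^5$, and put $u=m(g)-m(f)$. There is $C\ge1$ such that, near the origin,
$$C^{-1}\|x\|^{u}|f(x)|\le|g(\varphi(x))|\le C\|x\|^{u}|f(x)|.$$
\end{customthm}

Together with \cite{S26}, this shows that $|g\circ\varphi|$ and $|f|$ are comparable whenever $n\le4$ (Corollary \ref{cor:four}). For irreducible plane curves and subanalytic $\varphi$, this comparability is due to Birbrair, Fernandes and Grandjean \cite[Proposition 3.7]{BFG}.

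We prove Theorem \ref{thm:compare} by rescaling balls $B(x,r)$ with $r$ much smaller than $\|x\|$. The limiting cones are cylinders over cones in $\C^4$, and the argument of \cite{S26} adapts to them. Small balls away from the origin are also used, for Brieskorn--Pham hypersurfaces, in \cite{FMS}. For Theorem \ref{thm:main} we filter the complement of $V(f)$ by the order of $|f|$ relative to $\|x\|$, in the spirit of the polar filtration of plane curves \cite{LMW}. Each step of order $q$ carries two Euler characteristics, one of which is $q$ times the other. The map $\varphi$ preserves both, but shifts $q$ by $u$. For Theorem \ref{thm:two} we use the estimate to transport multiplier ideals, and then the classical relation between their sections and the monodromy \cite{E,EV}.

These results fall short of proving Conjecture \ref{conj} in $\C^5$. For homogeneous $f$, Theorem \ref{thm:main} only recovers a known criterion. What remains open is the case of irreducible forms $P,Q$ of degrees $d<e\le2d$, with three-dimensional singular loci and $\chi(F_P)=0$.

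\section{Preliminaries}

\subsection{Notation and conventions}

Cohomology has rational coefficients unless others are specified. We denote by $\pi\colon\C^n\setminus\{0\}\to\PP^{n-1}$ the projection, and put $\widehat Z=\pi^{-1}(Z)\cup\{0\}$. For a constructible function $\alpha$, we set $\int\alpha\,d\chi=\sum_a a\,\chi(\alpha^{-1}(a))$. We use freely the additivity of $\chi$ and Fubini's formula for complex constructible sets. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$ for a constant $C$.

A homeomorphism of complex analytic sets, or of germs, maps irreducible components onto irreducible components \cite[Lemma A.8]{GL}.

\subsection{Topological and bi-Lipschitz invariants}

The following facts go back to A'Campo, L\^e, Fernandes and Sampaio. Proofs and original references are collected in \cite[Section 2.2]{S26}.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
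\item An ambient homeomorphism between reduced hypersurfaces preserves smooth points, and takes a meridian to a meridian, up to homology and sign.
\item If $f$ is an irreducible germ and an ambient homeomorphism $\varphi$ takes $V(f)$ onto $V(g)$, with $g$ reduced, then this sign is constant. Thus $\arg(g\circ\varphi)$ and $\pm\arg f$ define the same cohomology class on the complement of $V(f)$ in a small ball.
\item Let $P,Q$ be irreducible forms on $\C^n$, and let $\Psi$ be a homeomorphism of $\C^n$ with $\Psi(0)=0$ and $\Psi(V(P))=V(Q)$. Then the Milnor fibres at corresponding points are homotopy equivalent, and the monodromies at the origin have the same eigenvalues. If $\chi(F_P)\ne0$, then $\deg P=\deg Q$.
\end{enumerate}
\end{proposition}

Recall that for a form $P$ of degree $d$ we may take $F_P=P^{-1}(1)$, with monodromy $z\mapsto \exp(2\pi i/d)z$. In particular, all eigenvalues are $d$-th roots of unity.

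\begin{theorem}[\cite{S16,FS}; see {\cite[Section 2.3]{S26}}]\label{thm:cones}
Let $\varphi$ be an ambient equivalence from $f$ to $g$. Along some sequence $t_k\to0^+$, the maps $\varphi(t_kz)/t_k$ converge locally uniformly to a bi-Lipschitz homeomorphism $\Psi$ of $\C^n$. Up to constants, there are factorizations $in(f)=\prod P_i^{k_i}$ and $in(g)=\prod Q_i^{k_i}$ into irreducible forms, with the same exponents, such that $\Psi(V(P_i))=V(Q_i)$.
\end{theorem}

\subsection{Euler integrals on projective space}

A homeomorphism of cones need not descend to their projectivizations. Nevertheless, it preserves Euler integrals. For the indicator function of a hypersurface this is \cite[Theorem 2.4]{FJS}.

\begin{lemma}\label{lem:integral}
Let $\alpha,\beta$ be constructible functions on $\PP^{n-1}$. Suppose that a homeomorphism $\Psi$ of $\C^n\setminus\{0\}$ satisfies $\alpha\circ\pi=\beta\circ\pi\circ\Psi$. Then $\int\alpha\,d\chi=\int\beta\,d\chi$.
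\end{lemma}

\begin{proof}
Let $Z\subset\PP^{n-1}$ be irreducible of dimension $k$. Let $\iota_Z$ be the stalkwise Euler characteristic of its intersection complex, normalized to have generic value $1$. Its integral is the Euler characteristic of $IH^*(Z)$. By hard Lefschetz \cite{BBD} and the Gysin sequence, $IH^j(\pi^{-1}Z)$ is isomorphic to the primitive part of $IH^j(Z)$ for $j\le k$. The Lefschetz decomposition gives
$$\int\iota_Z\,d\chi=\sum_{j=0}^k(-1)^j(k-j+1)\dim IH^j(\pi^{-1}Z).$$
The intersection complex is a topological invariant \cite{GM} and is compatible with smooth pullback. Hence, if $\Psi(\pi^{-1}Z)=\pi^{-1}Z'$, the pair $\iota_Z,\iota_{Z'}$ satisfies both the hypothesis and the conclusion of the lemma.

Now let $Z_i$ be the irreducible components of the closure of $\{\alpha\ne0\}$. They correspond under $\Psi$ to the components $Z_i'$ of the closure of $\{\beta\ne0\}$. The generic value $a_i$ of $\alpha$ on $Z_i$ equals that of $\beta$ on $Z_i'$, because two dense open sets meet. The functions $\alpha-\sum a_i\iota_{Z_i}$ and $\beta-\sum a_i\iota_{Z_i'}$ satisfy the hypothesis and have supports of smaller dimension. Induction finishes the proof.
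\end{proof}

\section{Comparison of the equations}

We begin with cylinders. The next proof is that of \cite[Theorem 3.4]{S26}, arranged so that the homeomorphism need not respect the product structures.

\begin{lemma}\label{lem:cylinder}
Let $P,Q$ be irreducible forms on $\C^5$, each invariant under translation along some complex line. If a homeomorphism $\Psi$ of $\C^5$ fixes $0$ and takes $V(P)$ onto $V(Q)$, then $\deg P=\deg Q$.
\end{lemma}

\begin{proof}
After separate linear changes of coordinates, $P$ and $Q$ depend on four variables and define surfaces $M,M'\subset\PP^3$. Suppose their degrees satisfy $d<e$. Proposition \ref{prop:known} gives $d\ge2$ and $\chi(F_P)=\chi(F_Q)=0$. Since $\chi(F_P)=d(4-\chi(M))$, and similarly for $Q$, we have $\chi(M)=\chi(M')=4$.

For $y\in M$, let $\alpha(y)$ be one minus the Euler characteristic of the Milnor fibre of $M$ at $y$. Write
$$\alpha=\sum_i\mu_i\mathbf 1_{D_i}+\sum_yb_y\mathbf 1_{\{y\}},$$
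where the $D_i$ are the irreducible curves in $\Sing M$ and the second sum is finite. Put $\delta_i=\deg D_i$ and $S=\sum\mu_i\delta_i$. The $\mu_i$ are the transversal Milnor numbers, and $S\le(d-1)^2$ by \cite[Lemma 3.2]{S26}. The Parusi\'nski--Pragacz formula (\cite{PP}; see \cite[Section 2.5]{S26}) reads
\begin{equation}\label{eq:PP}
\chi(M)=d^3-4d^2+6d-dS+\sum_i\mu_i\chi(D_i)+\sum_yb_y.
\end{equation}

We check that $S$ and the two sums are the same for $M'$. The three-dimensional components of $\Sing V(P)$ are the sets $\widehat D_i\times\C$. They are matched by $\Psi$ with those of $\Sing V(Q)$, and Proposition \ref{prop:known}(c) shows that the $\mu_i$ agree. On $V(P)$, subtract $\sum\mu_i\mathbf 1_{\widehat D_i\times\C}$ from one minus the Euler characteristic of the local Milnor fibre. The resulting function is preserved by $\Psi$. The two-dimensional components of the closure of its support are the planes $\widehat{\{y\}}\times\C$ with $b_y\ne0$, and its generic values on them are the $b_y$. Thus $\sum b_y$ is preserved.

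The local integral cohomology of $\widehat D_i\times\C$ at $0$ determines that of the link $K_i$ of $\widehat D_i$. The Gysin sequence of $K_i\to D_i$ gives $b_1(K_i)=2-\chi(D_i)$ and shows that $H^2(K_i;\Z)$ has torsion subgroup $\Z/\delta_i$ (\cite{FFS}; see the proof of \cite[Lemma 3.3]{S26}). So $\chi(D_i)$ and $\delta_i$ are preserved too.

Subtracting the two instances of \eqref{eq:PP} and dividing by $e-d$, we get
$$S=d^2+de+e^2-4(d+e)+6=(d-1)^2+d(e-2)+(e-2)^2+1.$$
This contradicts $S\le(d-1)^2$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f$ be holomorphic near $0\in\C^n$. Let $x_k\to0$ be nonzero points and $r_k>0$, with $r_k/\|x_k\|\to0$. Suppose that, for some constants $c_k$, the functions $c_kf(x_k+r_kz)$ converge locally uniformly to a nonzero form $p$ of degree $i\ge1$. Then $p$ is invariant under translation along a complex line.
\end{lemma}

\begin{proof}
The derivatives $\partial^\beta p$ with $|\beta|=i-1$ are linear forms. Suppose that $n$ of them, indexed by $\beta_1,\dots,\beta_n$, are independent, and put $\Phi=(\partial^{\beta_1}f,\dots,\partial^{\beta_n}f)$. The maps $c_kr_k^{i-1}\Phi(x_k+r_kz)$ converge to a linear isomorphism. For large $k$, therefore, $\Phi$ has a nondegenerate zero $y_k$ with $\|y_k-x_k\|<r_k$. The $y_k$ are nonzero isolated points of $\Phi^{-1}(0)$ converging to $0$, which is impossible for an analytic set.

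Hence some $v\ne0$ is annihilated by all the forms $\partial^\beta p$. This means $\partial_vp=0$.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $\varphi$ be an ambient equivalence from $f$ to $g$ in $\C^5$, and put $u=m(g)-m(f)$. Then, near the origin,
\begin{equation}\label{eq:compare}
|g(\varphi(x))|\asymp\|x\|^u|f(x)|.
\end{equation}
\end{theorem}

\begin{proof}
Since $\varphi$ matches irreducible components, we may assume that $f$ and $g$ are irreducible. Put $d=m(f)$ and $e=m(g)$.

\medskip\noindent\emph{Step 1: failure of the estimate produces two cones.}
Let $f_{x,j}$ be the homogeneous part of degree $j$ of the Taylor series of $f$ at $x$, and use the same notation for $g$. Fix norms on the spaces of forms. For small $x\notin V(f)$, set
$$h_x(r)=\max_{0\le j\le d}\|f_{x,j}\|r^j,\qquad h'_x(r)=\max_{0\le j\le e}\|g_{\varphi(x),j}\|r^j.$$
We have $\|f_{x,d}\|\asymp1$ and $\|f_{x,j}\|=O(\|x\|^{d-j})$, and likewise for $g$. Consequently
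$$\frac{h_x'(0)}{h_x(0)}=\frac{|g(\varphi(x))|}{|f(x)|},\qquad \frac{h'_x(\|x\|)}{h_x(\|x\|)}\asymp\|x\|^u.$$
As functions of $\log r$, both $\log h_x$ and $\log h_x'$ are piecewise linear. They have bounded integer slopes and at most $d+e$ breakpoints in total.

Suppose that \eqref{eq:compare} fails. Then there are points $x_k\to0$, integers $i\ne j$, and compact intervals in $(-\infty,\log\|x_k\|]$ with lengths tending to infinity, on which the two slopes are $i$ and $j$. Let $\log r_k$ be the midpoints of these intervals. Then $r_k/\|x_k\|\to0$. After passing to a subsequence,
$$\frac{f(x_k+r_kz)}{h_{x_k}(r_k)}\longrightarrow p(z),\qquad \frac{g(\varphi(x_k)+r_kz)}{h'_{x_k}(r_k)}\longrightarrow p'(z)$$
locally uniformly, where $p,p'$ are nonzero forms of degrees $i,j$. Indeed, the other Taylor terms of $f$ of degree at most $d$ become negligible because the intervals grow. The remainder is $O(r_k^{d+1})$, while $h_{x_k}(r_k)\ge cr_k^d$. The same reasoning applies to $g$.

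By Arzel\`a--Ascoli, we may also assume that $(\varphi(x_k+r_kz)-\varphi(x_k))/r_k$ converges to a bi-Lipschitz homeomorphism $\Psi$ of $\C^5$ fixing $0$. Hurwitz's theorem gives $\Psi(V(p))=V(p')$. As $i\ne j$, neither zero set is empty.

\medskip\noindent\emph{Step 2: the two cones have the same degree.}
Factor $p=\prod p_l^{a_l}$ and $p'=\prod(p_l')^{b_l}$ into irreducible forms, with $\Psi(V(p_l))=V(p_l')$. By Lemma \ref{lem:limit}, each of $p,p'$ is invariant along a line, and so are its factors. Lemma \ref{lem:cylinder} gives $\deg p_l=\deg p_l'$.

Let $\gamma$ be a meridian of $V(p_l)$ at a smooth point of the set $V(p)$. The winding number of $p$ along $\gamma$ is $a_l$. By Proposition \ref{prop:known}(a), that of $p'$ along $\Psi(\gamma)$ is $\pm b_l$. For large $k$, these are also the winding numbers of $f$ along $x_k+r_k\gamma$ and of $g$ along $\varphi(x_k+r_k\gamma)$. Proposition \ref{prop:known}(b) now gives $a_l=b_l$. Hence $i=j$, a contradiction.
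\end{proof}

\begin{corollary}\label{cor:four}
If $n\le4$, every ambient equivalence $\varphi$ from $f$ to $g$ satisfies $|g\circ\varphi|\asymp|f|$. In particular, it preserves the log canonical threshold.
\end{corollary}

\begin{proof}
Add trivial variables and apply Theorem \ref{thm:compare}. By \cite{S26}, $u=0$. The last assertion follows because bi-Lipschitz maps preserve local integrability (compare \cite{BF}).
\end{proof}

\section{Two consequences of the comparison}

\subsection{A filtration of the complement}

In this subsection $n$ is arbitrary. Let $\sigma\colon W\to B$ be a log resolution of the product of $(f)$ with the maximal ideal $\mathfrak m$ of the origin, over a small ball $B$. We take $\sigma$ to be an isomorphism outside $V(f)$. Let $E_i$ be the components of $\sigma^{-1}V(f)$, and put $N_i=\operatorname{ord}_{E_i}f>0$ and $a_i=\operatorname{ord}_{E_i}\mathfrak m\ge0$. Write $E_I^\circ$ for the set of points lying on exactly those $E_i$ with $i\in I$.

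For $q\in\Q$, define
$$I_q=\{i:N_i<qa_i\},\qquad A_f(q)=\sum_{i\in I_q}N_i\chi(E_i^\circ),\qquad B_f(q)=\sum_{i\in I_q}a_i\chi(E_i^\circ).$$
These are step functions which vanish for $q\le0$. Their jumps at any $q$ satisfy
\begin{equation}\label{eq:jumps}
\Delta A_f(q)=q\,\Delta B_f(q).
\end{equation}
A'Campo's formula \cite{AC} says that
\begin{equation}\label{eq:AC}
A_f(q)=\chi(F_f)\quad\text{for large }q.
\end{equation}

We now describe $A_f$ and $B_f$ in terms of the open sets
$$U_{q,c}=\{x\in B\setminus\{0\}:|f(x)|>c\|x\|^q\},\qquad c>0.$$
Let $\widetilde W\to W$ be the real oriented blow-up along all the $E_i$. Near $E_I^\circ$, it replaces local equations $w_i$ of the $E_i$, $i\in I$, by polar coordinates $(r_i,\theta_i)$ with $r_i\ge0$. Locally, $f\circ\sigma$ is a unit times $\prod w_i^{N_i}$, and $\sigma$ is a nowhere vanishing vector times $\prod w_i^{a_i}$. Therefore $\arg f$ and $\rho(x)=x/\|x\|$ extend continuously to $\widetilde W$.

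Let $K_0\subset\widetilde W$ be the fibre over the origin, and let $T_q\subset K_0$ be the preimage of $\bigcup_{i\in I_q}E_i$. Both sets are compact. We regard $U_{q,c}$ as an open subset of $\widetilde W$.

\begin{lemma}\label{lem:colimit}
For every local system $\cL$ on $\widetilde W$ and every compact set $K\subset K_0$,
$$\varinjlim_{O,\,c}H^*(O\cap U_{q,c};\cL)=H^*(K\cap T_q;\cL),$$
where $O$ runs through the neighbourhoods of $K$ and $c\to+\infty$.
\end{lemma}

\begin{proof}
Near a point of $K_0$ over $E_I^\circ$, we have $|f|/\|x\|^q\asymp\prod_{i\in I}r_i^{N_i-qa_i}$. If the point is not in $T_q$, all exponents are nonnegative. A neighbourhood of the point then misses $U_{q,c}$ for large $c$.

If the point is in $T_q$, some exponent is negative. The traces of the $U_{q,c}$ on its neighbourhoods are cofinal with sets defined by
$$0<r_i<\varepsilon\quad(i\in I),\qquad \sum_{i\in I}(N_i-qa_i)\log r_i>\log c,$$
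with the remaining coordinates in a small box. These sets are nonempty and convex in logarithmic coordinates, hence contractible.

Let $j_c$ be the inclusion of $U_{q,c}$ in $\widetilde W$. We have shown that, on $K_0$, the sheaf $\varinjlim_cR^kj_{c*}j_c^*\cL$ vanishes for $k>0$, and for $k=0$ is $\cL|_{T_q}$ extended by zero. Cohomology on a compact Hausdorff space commutes with filtered colimits, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:AB}
Let $f$ be irreducible, and let $\varphi$ be an ambient equivalence from $f$ to $g$ in $\C^n$ satisfying \eqref{eq:compare}. Then, for all $q\in\Q$,
$$A_f(q)=A_g(q+u)\qquad\text{and}\qquad B_f(q)=B_g(q+u).$$
\end{proposition}

\begin{proof}
\emph{Step 1: the function $A$.}
Let $\cL$ be the pullback by $\arg f$ of the local system on the circle with fibre $\Q[t,t^{-1}]$ and monodromy $t$. Over $E_I^\circ$, the map $\widetilde W\to W$ is a bundle with fibre $(S^1)^I$. The $i$-th circle has monodromy $t^{N_i}$. The cohomology of this torus with coefficients in $\cL$ is finite dimensional over $\Q$. Its Euler characteristic is $-N_i$ if $I=\{i\}$, and is zero if $|I|\ge2$, since a circle with trivial monodromy then splits off. Additivity with compact supports gives
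$$\sum_k(-1)^k\dim_\Q H^k(T_q;\cL)=-A_f(q).$$

By Lemma \ref{lem:colimit} with $K=K_0$, these groups are the colimits of the groups $H^k(B(0,\varepsilon)\cap U_{q,c};\cL)$. By \eqref{eq:compare}, $\varphi$ takes this system of open sets to one cofinal with the system for $g$ and $q+u$. By Proposition \ref{prop:known}(b), it identifies the local systems, possibly after replacing $t$ by $t^{-1}$. Thus $A_f(q)=A_g(q+u)$.

\medskip\noindent\emph{Step 2: the function $B$ as an Euler integral.}
For $v\ne0$, let $K_v=K_0\cap\rho^{-1}(v/\|v\|)$. Write $\kappa\colon W\to\PP^{n-1}$ for the holomorphic extension of $\pi\circ\sigma$. If $I$ meets $I_q$, the part of $K_v$ over $E_I^\circ$ is a bundle over $E_I^\circ\cap\kappa^{-1}(\pi(v))$. Its fibre is a level set of the nontrivial character $\sum a_i\theta_i$ of $(S^1)^I$. This fibre has Euler characteristic $a_i$ if $I=\{i\}$, and zero otherwise. Hence
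$$G_{f,q}(\pi(v)):=\chi(K_v\cap T_q)=\sum_{i\in I_q}a_i\,\chi\big(E_i^\circ\cap\kappa^{-1}(\pi(v))\big)$$
is a constructible function on $\PP^{n-1}$, and its integral is $B_f(q)$.

\medskip\noindent\emph{Step 3: invariance of the integrand.}
We compute $G_{f,q}$ at a single scale, because $\varphi$ may have different tangent maps at different scales. Set
$$D_f(t,\varepsilon)=B(tv,\varepsilon t)\cap U_{q,1/\varepsilon}.$$
This is a subanalytic family. By Hardt triviality \cite[Chapter 9]{vdD}, for fixed small $\varepsilon'<\varepsilon$, the pairs $(D_f(t,\varepsilon),D_f(t,\varepsilon'))$ form a trivial family for small $t>0$. Let $R^k_f(\varepsilon,\varepsilon')$ be the rank of the restriction map on $H^k$ for such $t$.

Using the coordinate $s=\|x\|/t$, the total space of the family $D_f(t,\varepsilon)$, $0<t<\tau$, becomes
$$\{(x,s)\in U_{q,1/\varepsilon}\times\R_{>0}:\ \|s\rho(x)-v\|<\varepsilon,\ \|x\|<\tau s\}.$$
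As $\varepsilon,\tau\to0$, the two displayed inequalities define a neighbourhood basis of $K_v\times\{\|v\|\}$ in $\widetilde W\times\R_{>0}$. Lemma \ref{lem:colimit} therefore gives
\begin{equation}\label{eq:rank}
\dim H^k(K_v\cap T_q)=\sup_{\varepsilon}\inf_{\varepsilon'<\varepsilon}R_f^k(\varepsilon,\varepsilon').
\end{equation}

Take a tangent map $\Psi$ and its sequence of scales from Theorem \ref{thm:cones}. Define $D_g$ and $R_g^k$ using $\Psi(v)$ and $q+u$. By \eqref{eq:compare}, there is $C\ge1$ such that
$$\varphi(D_f(t,\varepsilon))\subset D_g(t,C\varepsilon),\qquad \varphi^{-1}(D_g(t,\varepsilon))\subset D_f(t,C\varepsilon)$$
for each small $\varepsilon$ and all sufficiently small $t$ in the sequence. Factoring restriction maps gives $R_f^k(C\varepsilon,\varepsilon'/C)\le R_g^k(\varepsilon,\varepsilon')$, and the same holds with $f$ and $g$ exchanged. By \eqref{eq:rank},
$$G_{f,q}\circ\pi=G_{g,q+u}\circ\pi\circ\Psi.$$
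Lemma \ref{lem:integral} and Step 2 now give $B_f(q)=B_g(q+u)$.
\end{proof}

\subsection{Multiplier ideals of the tangent cone}

Let a form $P$ on $\C^5$ define $M\subset\PP^4$. Recall that the multiplier ideal $\cJ(\alpha M)$ consists locally of the holomorphic functions $a$ for which $|a|^2|P|^{-2\alpha}$ is locally integrable \cite[Chapter 9]{Laz}. The next two lemmas are standard in substance; see \cite{E,EV} and \cite[Chapter 10]{Laz}.

\begin{lemma}\label{lem:eigen}
Let $Q$ be a form of degree $e$ on $\C^5$, and let $k\ge5$. Suppose that a nonzero form $a$ of degree $k-5$ makes $|a|^2|Q|^{-2\alpha}$ locally integrable on $\C^5\setminus\{0\}$ for all $\alpha<k/e$. Then $\exp(2\pi ik/e)$ is an eigenvalue of the monodromy on $H^4(F_Q;\C)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the contraction of $dz_1\wedge\dots\wedge dz_5$ with the Euler field. Then $a\Omega/Q^{k/e}$ is a multivalued holomorphic $4$-form on $\PP^4\setminus\{Q=0\}$. By the hypothesis, it has order at least $-1$ along every boundary divisor of a log resolution. Locally it is thus a bounded function times a logarithmic form.

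Its pullback to the finite cover $F_Q$ is the nonzero algebraic form $a\Omega|_{F_Q}$. This form has at most logarithmic poles on a normal crossings compactification of $F_Q$ dominating the resolution. By \cite[Corollary 3.2.13]{D}, its cohomology class is nonzero. The monodromy multiplies it by $\exp(2\pi ik/e)$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $M\subset\PP^4$ be a reduced hypersurface of degree $d\ge3$. If $0<\alpha<3/d$, then $\cJ(\alpha M)$ is the ideal of a linear subspace, possibly empty. If $0<\alpha<2/d$, then $\cJ(\alpha M)=\cO$.
\end{lemma}

\begin{proof}
Put $\cJ=\cJ(\alpha M)$. Since $\alpha<1$, the sheaf $\cO/\cJ$ is supported on $\Sing M$, which has dimension at most two. Hence $H^4(\cJ(t))=H^4(\cO(t))=0$ for $t\ge-4$. Nadel's vanishing theorem \cite[Theorem 9.4.8]{Laz} gives $H^i(\cJ(t))=0$ for $i>0$ and $t+5>\alpha d$.

If $\alpha d<3$, it follows that $H^i(\cJ(1-i))=0$ for all $i>0$. By Mumford's regularity theorem \cite[Theorem 1.8.3]{Laz}, $\cJ(1)$ is globally generated, so $\cJ$ is generated by linear forms. If $\alpha d<2$, the same argument shows that $\cJ$ is globally generated, so $\cJ=\cO$.
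\end{proof}

\begin{proposition}\label{prop:degrees}
Let $P,Q$ be irreducible forms on $\C^5$ of degrees $d,e$, and let $\Psi$ be an ambient equivalence from $P$ to $Q$. Then $e\le2d$. If the hypersurface $M\subset\PP^4$ defined by $P$ has $\lct(\PP^4,M)\ge6/d$, then $e=d$.
\end{proposition}

\begin{proof}
If $d\le2$, then $e=d$ by Proposition \ref{prop:known}(a) and \cite{FJS}. Assume $d\ge3$. By Theorem \ref{thm:compare}, $|Q\circ\Psi|$ and $|P|$ are locally comparable on a small punctured ball. A bi-Lipschitz map distorts Lebesgue measure by a bounded factor. We can therefore transfer local integrability statements between $P$ and $Q$ near the origin, and extend them to $\C^5\setminus\{0\}$ by homogeneity.

Suppose that $e>2d$, so that $6/e<3/d$. The ideal $\cJ(\alpha M)$ is constant for $\alpha$ slightly less than $6/e$. By Lemma \ref{lem:linear}, it is the ideal of $\PP(\Pi)$ for a proper linear subspace $\Pi\subset\C^5$, possibly zero. For these $\alpha$, and away from the origin, $|P|^{-2\alpha}$ fails to be locally integrable exactly along $\Pi$, while $\operatorname{dist}(\cdot,\Pi)^2|P|^{-2\alpha}$ is locally integrable.

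Let $\Pi'$ be the union of the origin and the non-integrability locus of $|Q|^{-2\alpha}$. This is an algebraic cone whose germ at $0$ is $\Psi(\Pi)$. A complex analytic germ bi-Lipschitz homeomorphic to a Euclidean germ is smooth \cite{S16}, so $\Pi'$ is a proper linear subspace. Also, $\operatorname{dist}(\cdot,\Pi')^2|Q|^{-2\alpha}$ is locally integrable away from $0$. Apply Lemma \ref{lem:eigen} with $k=6$ and a nonzero linear form vanishing on $\Pi'$. It shows that $\exp(12\pi i/e)$ is a monodromy eigenvalue of $Q$, hence of $P$. Therefore $e$ divides $6d$, and $e\in\{3d,6d\}$.

But then $5/e<2/d$. By Lemma \ref{lem:linear}, Lemma \ref{lem:eigen} also applies with $k=5$ and $a=1$. Hence $e$ divides $5d$, a contradiction.

For the last assertion, both $|P|^{-2\alpha}$ and $|Q|^{-2\alpha}$ are locally integrable away from $0$ for $\alpha<6/d$. Apply Lemma \ref{lem:eigen}, with $k=5$ and $k=6$, to the form of larger degree. We find that $\max(d,e)$ divides both $5\min(d,e)$ and $6\min(d,e)$. Thus $d=e$.
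\end{proof}

\section{Proof of the main results}

\begin{theorem}\label{thm:main}
Let $\varphi$ be an ambient equivalence from $f$ to $g$ in $\C^5$. If every irreducible factor $f_i$ of $f$ satisfies $\chi(F_{f_i})\ne0$, then $m(f)=m(g)$.
\end{theorem}

\begin{proof}
Multiplicity is additive over irreducible components, so we may assume that $f$ is irreducible. By \eqref{eq:AC}, the function $A_f$ has a nonzero jump at some $q$. By \eqref{eq:jumps}, $\Delta B_f(q)\ne0$. Theorem \ref{thm:compare} allows us to apply Proposition \ref{prop:AB}. Using \eqref{eq:jumps} for both germs, we obtain
$$q\,\Delta B_f(q)=\Delta A_f(q)=\Delta A_g(q+u)=(q+u)\,\Delta B_g(q+u)=(q+u)\,\Delta B_f(q).$$
Hence $u=m(g)-m(f)=0$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\varphi$ be an ambient equivalence from $f$ to $g$ in $\C^5$. Then $\frac12m(f)\le m(g)\le2m(f)$. Moreover, $m(f)=m(g)$ if every irreducible component $M\subset\PP^4$ of the projectivized tangent cone of $f$ satisfies $\lct(\PP^4,M)\ge6/\deg M$.
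\end{theorem}

\begin{proof}
In the notation of Theorem \ref{thm:cones}, $m(f)=\sum k_i\deg P_i$ and $m(g)=\sum k_i\deg Q_i$. Apply Proposition \ref{prop:degrees} to each pair $P_i,Q_i$, using both $\Psi$ and $\Psi^{-1}$.
\end{proof}

\begin{remark}
Theorems \ref{thm:compare} and \ref{thm:main} hold in every dimension if $in(f)$ vanishes to order at most two at each nonzero point. Indeed, their proofs use $n=5$ only through Lemma \ref{lem:cylinder}. Under this hypothesis, $\max_{j\le2}\|f_{x,j}\|\,\|x\|^j\ge c\|x\|^{m(f)}$. The form $p$ in the proof of Theorem \ref{thm:compare} therefore has degree at most two. Proposition \ref{prop:known}(a) and \cite{FJS} can then replace Lemma \ref{lem:cylinder}.
\end{remark}

\section{Examples}\label{sec:ex}

The hypothesis of Theorem \ref{thm:main} can often be checked without studying the tangent cone. The following criterion comes from the polar formulas of L\^e, Teissier and Massey.

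\begin{proposition}\label{prop:mild}
Let $f$ be a reduced germ on $\C^5$ of multiplicity $d\ge2$, and put $\theta=1-2/d$. Suppose that every nonzero point of $V(f)$ near the origin has a neighbourhood on which $\|\nabla f\|\ge c|f|^\theta$ for some $c>0$. Then $\chi(F_f)\ge d$.
\end{proposition}

\begin{proof}
Choose generic linear coordinates. For $1\le k\le5$, let $\Gamma^k$ be the relative polar variety, that is, the closure of $V(\partial_{k+1}f,\dots,\partial_5f)\setminus V(f)$. We use the following standard facts (\cite{Le,T}, \cite[Chapters 1 and 3]{M}). The cycle $C_k=\Gamma^k\cdot V(z_1,\dots,z_{k-1})$ is the polar curve of the restriction of $f$ to $V(z_1,\dots,z_{k-1})$. The numbers
$$\tau_k=(C_k\cdot V(f))_0,\qquad \gamma_k=(C_k\cdot V(z_k))_0$$
are finite, and $\gamma_k$ is the multiplicity of $\Gamma^k$. In particular, $\tau_k\ge d\gamma_k$. Finally, L\^e's attaching formula gives
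$$\chi(F_f)=\tau_1-\tau_2+\tau_3-\tau_4+\tau_5,\qquad\tau_5=d.$$
It suffices to prove that $\tau_{k-1}\ge\tau_k$ for $k\ge2$.

Write $\Gamma^k\cdot V(\partial_kf)=\Gamma^{k-1}+\Lambda$, with $\Lambda$ supported in $V(f)$. Since $df=\partial_kf\,dz_k$ on $C_k$, we have
\begin{equation}\label{eq:polar}
\tau_k-\gamma_k=\gamma_{k-1}+(\Lambda\cdot V(z_1,\dots,z_{k-1}))_0.
\end{equation}
Let $y$ be a generic point of a component of $\Lambda$. This component has dimension $k-1\ge1$, so $y\ne0$, and $z_1,\dots,z_{k-1}$ are coordinates on it near $y$. By Thom's condition, which holds generically \cite{H}, every limit of $df/\|df\|$ at $y$ annihilates its tangent space. Such a limit cannot be a combination of $dz_1,\dots,dz_{k-1}$ alone. Hence $|\partial_kf|\asymp\|\nabla f\|\ge c|f|^\theta$ on $\Gamma^k$ near $y$.

Comparing orders of vanishing on the normalization of $\Gamma^k$ gives $\Lambda\le\theta\,(\Gamma^k\cdot V(f))$ as cycles. Now \eqref{eq:polar} yields $\gamma_{k-1}\ge(1-\theta)\tau_k-\gamma_k\ge\tau_k/d$, and so $\tau_{k-1}\ge\tau_k$.
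\end{proof}

\begin{example}
Let $d\ge6$, and consider on $\C^5$ the form
$$P=x^{d-1}z+x^{d-2}yv+y^{d-1}w.$$
It is linear in $(z,v,w)$ with coprime coefficients, hence irreducible. Its singular locus is the three-dimensional space $\Pi=\{x=y=0\}$. Projection to $(x,y)$ makes $F_P$ a bundle of affine planes over $\C^2\setminus\{0\}$, so $\chi(F_P)=0$. Thus neither Proposition \ref{prop:known}(c) nor the main theorem of \cite{S26} applies to germs with this initial form.

Let $f=P+h$, where $h$ is a general form of degree $d+1$ in the ideal $(x,y)^2$. Then $f$ is irreducible, and $V(f)$ is singular along $\Pi$, hence not normal. By Bertini's theorem it is smooth off $\Pi$. The transversal quadratic part of $f$ along $\Pi$ is $ax^2+2bxy+cy^2$, with $a,b,c$ general forms of degree $d-1$ in $(z,v,w)$. These have no common zero in $\PP^2$, and the curve $b^2=ac$ is smooth. So, at a nonzero point of $\Pi$, $f$ can be written in local coordinates as $\xi\eta$ or $\xi^2+\zeta\eta^2$. Both satisfy $\|\nabla f\|\ge c'|f|^{2/3}$, and $2/3\le1-2/d$.

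By Proposition \ref{prop:mild} and Theorem \ref{thm:main}, every germ ambiently equivalent to $f$ has multiplicity $d$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BFG} L. Birbrair, A. Fernandes and V. Grandjean, \emph{On the bi-Lipschitz contact equivalence of plane complex function-germs}, arXiv:1308.4933.

\bibitem{BFSV} L. Birbrair, A. Fernandes, J. E. Sampaio and M. Verbitsky, \emph{Multiplicity of singularities is not a bi-Lipschitz invariant}, Math. Ann. 377 (2020), 115--121.

\bibitem{BF} C. Bivi\`a-Ausina and T. Fukui, \emph{Mixed \L ojasiewicz exponents, log canonical thresholds of ideals and bi-Lipschitz equivalence}, arXiv:1405.2110.

\bibitem{D} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

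\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{E} H. Esnault, \emph{Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere}, Invent. Math. 68 (1982), 477--496.

\bibitem{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem{FJS} A. Fernandes, Z. Jelonek and J. E. Sampaio, \emph{Proof of the metric Arnold's corank problem}, arXiv:2509.03447.

\bibitem{FMS} A. Fernandes, D. L. Medeiros and J. E. Sampaio, \emph{The weights of Brieskorn--Pham singularities are abstract bi-Lipschitz invariants}, arXiv:2612.17798.

\bibitem{FS} A. Fernandes and J. E. Sampaio, \emph{Multiplicity of analytic hypersurface singularities under bi-Lipschitz homeomorphisms}, J. Topol. 9 (2016), 927--933.

\bibitem{FFS} J. Fern\'andez de Bobadilla, A. Fernandes and J. E. Sampaio, \emph{Multiplicity and degree as bi-Lipschitz invariants for complex sets}, J. Topol. 11 (2018), 958--966.

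\bibitem{GL} Y.-N. Gau and J. Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. 73 (1983), 165--188.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.

\bibitem{H} H. Hironaka, \emph{Stratification and flatness}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 199--265.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{Le} L\^e D. T., \emph{Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe}, Ann. Inst. Fourier 23 (1973), no. 4, 261--270.

\bibitem{LMW} L\^e D. T., F. Michel and C. Weber, \emph{Courbes polaires et topologie des courbes planes}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 141--169.

\bibitem{M} D. Massey, \emph{L\^e cycles and hypersurface singularities}, Lecture Notes in Math. 1615, Springer, 1995.

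\bibitem{O1} OpenAI, \emph{Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three}, preprint, 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with multiplicities four and five}, preprint, 2026, github.com/openai/math.

\bibitem{PP} A. Parusi\'nski and P. Pragacz, \emph{A formula for the Euler characteristic of singular hypersurfaces}, J. Algebraic Geom. 4 (1995), 337--351.

\bibitem{S16} J. E. Sampaio, \emph{Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. 22 (2016), 553--559.

\bibitem{S26} J. E. Sampaio, \emph{The metric Zariski multiplicity conjecture in dimension 4}, arXiv:2610.41954.

\bibitem{T} B. Teissier, \emph{Vari\'et\'es polaires II}, Lecture Notes in Math. 961, Springer, 1982, 314--491.

\bibitem{Z} O. Zariski, \emph{Some open questions in the theory of singularities}, Bull. Amer. Math. Soc. 77 (1971), 481--491.

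\end{thebibliography}

\end{document}
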